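\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\SSP}{\mathsf{SSP}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\seq}{{}^{\omega_1}\lambda}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Generic absoluteness from $\MM^{+++}$]
{One generic ultrapower, $\MM^{+++}$, and generic absoluteness
for the Chang model}
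\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viale's theorem that, under $\MM^{+++}$, the theory of
$L([\Ord]^{\leq\aleph_1})$ with parameters in $P(\omega_1)$ is the same in all
stationary set preserving extensions satisfying this axiom. The proof uses no
large cardinal hypothesis, no iterated forcing and no category forcing. It needs
only $\MM^{++}$ in the extension, and it gives an elementary embedding between
the two Chang models. We take the definition of $\MM^{+++}$ in the sense in which
the original proof uses it, and we explain why this has to be specified.
\end{abstract}

\maketitle

The purpose of this note is to derive the generic absoluteness theorem
of~\cite{V} from a few observations on a single generic ultrapower.
The material is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:intro} states the results and compares our argument with
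earlier work.
\item Section~\ref{sec:back} recalls standard facts on correct filters, towers and
quotient forcings.
\item Section~\ref{sec:main} defines $\MM^{+++}$ and contains the whole proof.
Its central step is Lemma~\ref{lem:key}.
\item Section~\ref{sec:com}, on which nothing else depends, discusses an
ambiguity in the definition of the axiom and its bearing on the consistency
results of~\cite{V}.
\end{itemize}

\tableofcontents

\section{Introduction}\label{sec:intro}

Woodin proved that, given enough large cardinals, forcing cannot change the
theory of $L([\Ord]^{\aleph_0})$ with real parameters (see~\cite[\S3.1]{Lar}).
The model
\[
\Ch=L([\Ord]^{\leq\aleph_1})
\]
can express the continuum hypothesis, so an analogous result for $\Ch$ has to be
conditional on some axiom. Viale introduced $\MM^{+++}$ for this purpose.
Below, $\SSP$ abbreviates ``stationary set preserving'', and $\FA_{\aleph_1}(P)$
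says that any $\aleph_1$ dense subsets of $P$ are met by a filter.

\begin{Theorem}[Viale]\label{thm:viale}\leavevmode
\begin{enumerate}
\item Assume $\MM^{+++}$ holds in $V$ and in an $\SSP$ extension $V[G]$. Then
$\Ch^V$ and $\Ch^{V[G]}$ satisfy the same formulae with parameters in
$P(\omega_1)^V$.
\item Let $T^*$ extend $\ZFC+\MM^{+++}+\text{``$a\subseteq\omega_1$''}$ and let
$\phi$ be a formula. Then $T^*$ proves $\phi(a)^{\Ch}$ if and only if $T^*$
proves that some poset $P$ with $\FA_{\aleph_1}(P)$ forces both $\MM^{+++}$ and
$\phi(a)^{\Ch}$.
\end{enumerate}
\end{Theorem}

These are Theorems~5.18 and~1 of~\cite{V}, with their large cardinal hypotheses
removed. There, both assume class many $\Sigma_2$-reflecting cardinals, and the
proof also needs these to be limits of supercompact cardinals.

The original proof forces with the category of all $\SSP$ algebras in some
$V_\delta$. By means of freezing posets and semiproper iterations, it shows that
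this forcing is $\SSP$, that its generic quotients are forcings of the same kind,
and that it is a presaturated tower over both $V$ and $V[G]$. The general theory
presented by Asper\'o and Viale~\cite{AV} is also based on category forcings.
Other methods are known for smaller structures. Audrito and Viale~\cite{AuV} treat
$H_{\omega_2}$ using resurrection axioms. The theorem of Asper\'o and
Schindler~\cite{AS} that $\MM^{++}$ implies $(*)$ gives absoluteness for
$L(P(\omega_1))$; see~\cite[\S1]{MS}.

We obtain Theorem~\ref{thm:viale} from a stronger statement.

\begin{Theorem}\label{thm:emb}
Assume $\MM^{+++}$, and let $V[G]$ be an $\SSP$ extension satisfying $\MM^{++}$.
Then in $V[G]$ there are an inner model $N$ closed under $\omega_1$-sequences and
an elementary embedding $e:V\to N$ which fixes every subset of $\omega_1$.
In particular $e$ restricts to an elementary embedding of $\Ch^V$ into
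$\Ch^{V[G]}$.
\end{Theorem}

The idea is the following. Absorb $G$ into a generic filter $H$ for one of the
towers given by $\MM^{+++}$, and let $j:V\to M$ be the generic ultrapower. For
$x:\omega_1\to\Ord$ in $V[G]$ and $A\in V$, we show that $V[G]$ already knows
whether $j\circ x\in j(A)$. The reason is that $\MM^{++}$ gives in $V[G]$ small
approximations to $H$, whose pointwise images lie in $M$, and the rigidity of the
tower makes any such approximation give the true answer. The substructure of $M$
generated by $j[V]$ and the sequences $j\circ x$ therefore collapses to an inner
model of $V[G]$. This model is $N$.

One point of interpretation has to be stated at the outset. The definition of
$\MM^{+++}$ asks for towers with a dense set of ``fixed points''. We read this in
the boolean algebra of the tower, that is, the dense set is closed under
equivalence of conditions. We use this only to get the rigidity property asserted
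in \cite[Lemma~5.10]{V}, on which the original proof also rests. Thus we cover
every reading of the definition on which that proof goes through. There is a
weaker reading, which neither proof covers and which is the one verified by the
consistency proof in~\cite{V}. We discuss it in Section~\ref{sec:com}.

Several ingredients are borrowed. Computing a Chang model inside a sufficiently
closed generic ultrapower is Woodin's method. Lemma~\ref{lem:rigid} is Viale's
Lemma~5.10, which we reprove by his argument. Lemma~\ref{lem:names} is a relative
of \cite[Fact~5.12]{V}, and of the description of universally Baire sets by names
which small generic filters evaluate correctly (see \cite{FMW} for sets of reals
and \cite{IV} for subsets of $2^{\kappa}$). Lemma~\ref{lem:hull} is a seed hull
construction of the usual kind (see~\cite{Ham}). We have not found
Lemma~\ref{lem:key} or Theorem~\ref{thm:emb} in the literature.

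\section{Background material on correct filters, towers, and quotients}
\label{sec:back}

Our notation is that of~\cite{Jech}. In generic extensions we allow $V$ as a
predicate.

\subsection{Correct filters and $\MM^{++}$}

A \emph{hull} is an $X\prec H_\theta$ with $\omega_1\subseteq X$ and
$|X|=\aleph_1$. We call $\theta$ \emph{large} for a poset $Q$ if $\theta$ is
regular and $V_{\rho+\omega}\in H_\theta$, where $\rho$ is the maximum of
$\omega_1$ and the rank of $Q$.

Let $X$ be a hull with $Q\in X$. A filter $K$ on $Q\cap X$ is \emph{$X$-generic}
if it meets all dense subsets of $Q$ which belong to $X$. If $\dot E\in X$ names a
subset of $\omega_1$ and $\dot x\in X$ names a function from $\omega_1$ to the
ordinals, put
\[
\dot E^K=\{\nu:\exists q\in K\ q\Vdash\nu\in\dot E\},\qquad
\dot x^K=\{(\nu,\gamma):\exists q\in K\ q\Vdash\dot x(\nu)=\gamma\}.
\]
Then $\dot x^K$ is a function from $\omega_1$ into $X$. The filter $K$ is
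\emph{correct} if $\dot E^K$ is stationary whenever $\dot E\in X$ and some member
of $K$ forces $\dot E$ to be stationary. Equivalently, the generic extension which
$K$ induces on the transitive collapse of $X$ is right about the stationarity of
its subsets of $\omega_1$.

For $\BB=\RO(Q)$, let $T_Q$ be the set of hulls in $H_{|\BB|^+}$ which have a
correct generic filter for $\BB$. Only dense sets and nice names for subsets of
$\omega_1$ matter here. Hence, for $\theta$ large, a hull $X\prec H_\theta$ with
$Q\in X$ has a correct generic filter for $Q$ if and only if
$X\cap H_{|\BB|^+}\in T_Q$.

$\MM^{++}$ says that $T_Q$ is stationary for all $\SSP$ posets $Q$. Applied to
$Q\res q$, it gives for each large $\theta$ stationarily many hulls
$X\prec H_\theta$ with a correct $X$-generic filter containing $q$.

\subsection{Presaturated towers}

Let $\delta$ be inaccessible. Let $\langle I_Z:Z\in V_\delta\rangle$ be normal fine
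ideals on the sets $P(Z)$ which cohere under projections and which, for
$Z\supseteq\omega_2$, concentrate on the $z$ with $|z|\leq\aleph_1$ and
$z\cap\omega_2\in\omega_2$. The conditions of the associated \emph{tower} $\TT$
are the $I_Z$-positive sets $S\subseteq P(Z)$, for $Z\in V_\delta$. By fineness
$Z=\bigcup S$, and we call this set the \emph{support} of $S$.

For $Z\supseteq\bigcup S$ let $S^Z=\{z\subseteq Z:z\cap\bigcup S\in S\}$. Given
conditions $R,S$, let $Z$ be the union of their supports. Then $R\leq S$ means
$R^Z\setminus S^Z\in I_Z$, and $R\wedge S=R^Z\cap S^Z$. Conditions $R,S$ are
\emph{equivalent} if $R\leq S\leq R$. The equivalence classes are the nonzero
elements of a boolean algebra, so $\TT$ is separative.

The tower is \emph{presaturated} if it preserves the regularity of $\delta$. In
that case each $V$-generic $H\subseteq\TT$ gives an elementary embedding
$j:V\to M\subseteq V[H]$, with $M$ transitive, which has these standard
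properties (see~\cite[\S9]{For}):
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For $Z\in V_\delta$ and $S\subseteq P(Z)$ in $V$, we have
$j[Z]\in j(S)$ if and only if $S\notin I_Z$ and $S\in H$.
\item\label{T2} Each element of $M$ is $j(h)(j[Z])$ for some $Z\in V_\delta$ and
some $h\in V$ with domain $P(Z)$.
\item\label{T3} The critical point of $j$ is $\omega_2^V$, and $M$ is closed under
$\omega_1$-sequences in $V[H]$.
\end{enumerate}
By \ref{T3}, $\TT$ is $\SSP$. In forcing statements, $j$ denotes the embedding
given by the generic filter.

\subsection{Quotients}\label{subsec:quot}

Let $i:\BB\to\RO(\TT)$ be an injective complete homomorphism and let $G$ be
$V$-generic for $\BB$. The quotient
\[
\TT/G=\{S\in\TT: S\text{ is compatible with }i(b)\text{ for all }b\in G\}
\]
is an upward closed suborder of $\TT$. Each $V[G]$-generic filter
$H\subseteq\TT/G$ is $V$-generic for $\TT$ and induces $G$ via $i$, so that
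$V[G][H]=V[H]$. It follows that any dense subset of $\TT$ lying in $V$ has dense
intersection with $\TT/G$. We call $i$ \emph{$\SSP$-correct} if $\BB$ forces the
quotient to be $\SSP$.

\section{$\MM^{+++}$ and the Chang model}\label{sec:main}

\subsection{Strongly presaturated towers}

For families of sets $R,S$, with $Z=\bigcup R\cup\bigcup S$, write $R\leq_{\NS}S$
if there is $F:[Z]^{<\omega}\to Z$ such that each member of $R^Z$ closed under $F$
lies in $S^Z$.

\begin{definition}[{\cite[Definitions 5.8 and 5.9]{V}}]\label{def:spt}
A condition $S$ of a tower $\TT$ is a \emph{fixed point} if
$T_{\TT\res S}\leq_{\NS}S$. A presaturated tower $\TT$ is
\emph{strongly presaturated} if:
\begin{enumerate}[label=(\alph*)]
\item\label{spt:a} the equivalence classes consisting of fixed points are dense
in its boolean algebra;
\item\label{spt:b} $T_{\TT\res S}$ is stationary for each fixed point $S\in\TT$.
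\end{enumerate}
$\MM^{+++}$ says that for each $\SSP$ complete boolean algebra $\BB$ there are a
nonzero $b\in\BB$, a strongly presaturated tower $\TT$, and an $\SSP$-correct
$i:\BB\res b\to\RO(\TT)$.
\end{definition}

In~\cite{V} homomorphisms need not be injective; our $b$ is the complement of the
supremum of the kernel. Applying the axiom below each condition, we see that the
set of such $b$ is dense in $\BB$.

\begin{fact}\label{fac:mm}
$\MM^{+++}$ implies $\MM^{++}$.
\end{fact}

\begin{proof}
Given $\BB$, take $b,\TT,i$ as above. By~\ref{spt:b}, stationarily many hulls $X$
contain these objects and have a correct $X$-generic $K\subseteq\TT$. The set of
$p\in\BB\cap X$ such that $i(p\wedge b)$ lies above a member of $K$ is an
$X$-generic filter for $\BB$. It is correct because $i$, being $\SSP$-correct,
turns names for stationary sets into names for stationary sets.
\end{proof}

For the next two lemmas, let $\TT$ be strongly presaturated, let $\theta$ be large
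for $\TT$, let $X\prec H_\theta$ be a hull with $\TT\in X$, and let $K$ be a
correct $X$-generic filter for $\TT$.

\begin{lemma}\label{lem:rigid}
$X\cap\bigcup S\in S$ for all $S\in K$.
\end{lemma}

\begin{proof}
The dense set in~\ref{spt:a} is definable in $H_\theta$ from $\TT$. So there is
$R\leq S$ in $K$ whose class consists of fixed points. The condition
$R'=R\wedge S$ is equivalent to $R$, hence it is a fixed point and belongs to $K$.
The filter $K$ witnesses that the trace of $X$ lies in $T_{\TT\res R'}$. Moreover
$X$ contains, and so is closed under, a function witnessing
$T_{\TT\res R'}\leq_{\NS}R'$. Thus $X\cap\bigcup R'\in R'$, which gives
$X\cap\bigcup S\in S$.
\end{proof}

\begin{lemma}\label{lem:names}
Suppose $X$ contains an ordinal $\lambda$, a set $A\subseteq\seq$, and a
$\TT$-name $\dot x$ for a function from $\omega_1$ to $\lambda$. If some $S\in K$
forces $j\circ\dot x\in j(A)$, then $\dot x^K\in A$.
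\end{lemma}

\begin{proof}
Let $D$ be the set of $R\in\TT$ for which there is $h:R\to A$ such that:
\begin{itemize}
\item[$(*)$] whenever $R'\leq R$ forces $\dot x(\nu)=\gamma$, the set
$R_{\nu,\gamma}=\{z\in R:h(z)(\nu)=\gamma\}$ is a condition with the same support
as $R$, and $R'\leq R_{\nu,\gamma}$.
\end{itemize}
Then $D\in X$. We check that $D$ is dense below $S$. By \ref{T3} it is forced that
$j\circ\dot x\in M$. So by \ref{T2}, densely many $R\leq S$ force
\[
j\circ\dot x=j(h)(j[Z])
\]
for some specific $h$ and $Z$. Lifting $R$ and $h$ to a common support, we may
assume $Z=\bigcup R$. Since $R$ forces $j\circ\dot x\in j(A)$, we may assume that
$h$ takes all its values in $A$. If $R'\leq R$ forces $\dot x(\nu)=\gamma$, it
forces $j(h)(j[Z])(\nu)=j(\gamma)$. As $j(\nu)=\nu$, it forces
$j[Z]\in j(R_{\nu,\gamma})$. Now $(*)$ follows from \ref{T1} and separativity.

Choose $R\in D\cap K$ with a witness $h\in X$, and let $z=X\cap\bigcup R$. Let
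$\nu<\omega_1$ and $\gamma=\dot x^K(\nu)$. Then $R_{\nu,\gamma}\in X$, and
$R_{\nu,\gamma}\in K$ by $(*)$. Lemma~\ref{lem:rigid} gives $z\in R_{\nu,\gamma}$,
that is, $h(z)(\nu)=\gamma$. Hence $\dot x^K=h(z)\in A$.
\end{proof}

\subsection{The generic ultrapower seen from a model of $\MM^{++}$}

Assume from now on the hypotheses of Theorem~\ref{thm:emb}, with $G$ generic for
the $\SSP$ algebra $\BB$. After restricting $\BB$ to a suitable member of $G$, we
have in $V$ a strongly presaturated tower $\TT$ and an $\SSP$-correct
$i:\BB\to\RO(\TT)$. Thus $Q=\TT/G$ is $\SSP$ in $V[G]$. Let $H$ be $V[G]$-generic
for $Q$, and let $j:V\to M\subseteq V[H]$ be the associated embedding. Put
\[
\lambda=\max(|\BB|^V,\omega_1),\qquad \Sigma_0=(\seq)^V,\qquad
\Sigma=(\seq)^{V[G]}.
\]
By \ref{T3}, $j\circ x\in j(\Sigma_0)$ for all $x\in\Sigma$.

\begin{lemma}\label{lem:key}
The set $\UU=\{(x,A)\in\Sigma\times P(\Sigma_0)^V: j\circ x\in j(A)\}$ belongs to
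$V[G]$.
\end{lemma}

\begin{proof}
Working in $V[G]$, choose for each $x\in\Sigma$ a $\BB$-name for a function from
$\omega_1$ to $\lambda$ whose value is $x$, and let $\dot x\in V$ be its
translation by $i$ into a $\TT$-name. Every $V[G]$-generic filter for $Q$ evaluates
$\dot x$ as $x$. It suffices to prove
\begin{equation}\label{eq:key}
j\circ x\in j(A)\iff
\text{there is $S\in Q$ such that, in $V$, }S\Vdash_{\TT}j\circ\dot x\in j(A),
\end{equation}
since the right side does not mention $H$. The implication from left to right
holds because $H\subseteq Q$.

For the converse, let $S\in Q$ be a witness; it need not belong to $H$. Fix in $V$
a $\theta$ large for $\TT$ with $\lambda,\dot x,A\in H_\theta^V$. By $\MM^{++}$
there are in $V[G]$ a large $\chi$, a hull $Y\prec H_\chi^{V[G]}$ containing
$H_\theta^V,\TT,Q,\lambda,\dot x,A$, and a correct $Y$-generic filter
$K\subseteq Q$ with $S\in K$. Let $X=Y\cap H_\theta^V$. Then $X\prec H_\theta^V$,
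$\omega_1\subseteq X$, and $X$ has size $\aleph_1$ in $V[G]$. We note three
properties of $K$, in which $\TT$-names are evaluated using the forcing relation of
$\TT$ in $V$.
\begin{enumerate}[label=(\roman*)]
\item\label{K1} $K$ is a filter on $\TT\cap X$ meeting each dense
$D\subseteq\TT$ in $X$. Indeed $Q$ is upward closed in $\TT$, and $D\cap Q\in Y$
is dense in $Q$.
\item\label{K2} $\dot x^K=x$. Indeed a member of $Q$ can force
$\dot x(\nu)=\gamma$ only if $x(\nu)=\gamma$.
\item\label{K3} If $\dot E\in X$ is a $\TT$-name for a subset of $\omega_1$ which
some $R\in K$ forces to be stationary, then $\dot E^K$ is stationary in $V[H]$.
\end{enumerate}
To see~\ref{K3}, let $\dot E_1\in Y$ be a $Q$-name for the value of $\dot E$ under
the generic filter. A $Q$-extension of $V[G]$ is the $\TT$-extension of $V$ by the
same filter, so $R$ forces in $Q$ that $\dot E_1$ is stationary. For each
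$\nu<\omega_1$ some member of $K$ decides $\nu\in\dot E$ in $\TT$, and it decides
$\nu\in\dot E_1$ in the same way in $Q$. So $\dot E^K=\dot E_1^K$. This set is
stationary in $V[G]$ since $K$ is correct, and in $V[H]$ since $Q$ is $\SSP$.

The pair $X,K$ need not lie in $V$, but we can move it into $M$. By \ref{T3}, the
sets $j[X]$ and $j[K]$ belong to $M$ and have size at most $\aleph_1$ there. Since
$j$ is elementary and fixes the countable ordinals, $M$ sees that
$j[X]\prec j(H_\theta^V)=H^M_{j(\theta)}$ is a hull. By~\ref{K1}, $j[K]$ is a
$j[X]$-generic filter for $j(\TT)$, and it contains $j(S)$. For $\dot E$ as
in~\ref{K3} we have $j(\dot E)^{j[K]}=\dot E^K$, which is stationary in $V[H]$ and
hence in $M$. So $j[K]$ is correct in $M$.

By elementarity, the hypotheses of Lemma~\ref{lem:names} on
$\TT,\theta,\lambda,A,\dot x,S$ hold in $M$ of their images under $j$. Applying
that lemma in $M$ to $j[X]$ and $j[K]$, and using~\ref{K2}, we get
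\[
j\circ x=j(\dot x)^{j[K]}\in j(A).\qedhere
\]
\end{proof}

For $x\in\Sigma$ and a function $f\in V$ with domain $\Sigma_0$, let
$[f,x]=j(f)(j\circ x)$. Let $M_0\subseteq M$ be the class of all the $[f,x]$.

\begin{lemma}\label{lem:hull}
We have $j[V]\subseteq M_0\prec M$. The transitive collapse $N$ of $M_0$ is an
inner model of $V[G]$, closed under $\omega_1$-sequences in $V[G]$.
\end{lemma}

\begin{proof}
Constant functions give $j[V]\subseteq M_0$, and the identity function gives
$j\circ x\in M_0$ for $x\in\Sigma$. Using a pairing function on $\omega_1$ from
$V$, view each function $y$ on $\omega_1$ as a sequence
$\langle(y)_\nu:\nu<\omega_1\rangle$ of such functions. Since $j$ fixes the
pairing, $(j\circ y)_\nu=j\circ(y)_\nu$. In particular, finitely many pairs $(f,x)$
can be rewritten so as to share their second coordinate, by a procedure which does
not depend on $H$. For each formula $\phi$,
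\begin{equation}\label{eq:los}
M\models\phi([f_1,x],\dots,[f_n,x])\iff
\bigl(x,\{z\in\Sigma_0:V\models\phi(f_1(z),\dots,f_n(z))\}\bigr)\in\UU.
\end{equation}
Suppose $M\models\exists v\,\phi(v,[f_1,x],\dots,[f_n,x])$. Let $f\in V$ choose a
witness for $\exists v\,\phi(v,f_1(z),\dots,f_n(z))$ whenever there is one. Then
$[f,x]$ is a witness in $M$. Thus $M_0\prec M$.

Let $\pi:M_0\to N$ be the collapse. It satisfies the recursion
\[
\pi([f,x])=\{\pi([f',x']):[f',x']\in[f,x]\},
\]
in which $f'$ may be restricted to the set of functions with values in
$\bigcup\operatorname{ran}(f)$. By \eqref{eq:los} and Lemma~\ref{lem:key}, the
relation $[f',x']\in[f,x]$ on pairs is definable in $V[G]$. It is well founded
there because it is well founded in $V[H]$. So $V[G]$ can carry out the recursion,
and both $(f,x)\mapsto\pi([f,x])$ and $N$ are classes of $V[G]$.

Finally let $\langle a_\nu:\nu<\omega_1\rangle\in V[G]$ be a sequence of members of
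$N$. Choose in $V[G]$ pairs $(f_\nu,x_\nu)$ with $a_\nu=\pi([f_\nu,x_\nu])$. A
$\BB$-name for $\langle f_\nu:\nu<\omega_1\rangle$ allows at most $\lambda$
possible values for the entries. So there are a sequence
$g=\langle g_\xi:\xi<\lambda\rangle\in V$ and $u\in\Sigma$ with
$f_\nu=g_{u(\nu)}$ for all $\nu$. Take $y\in\Sigma$ with $(y)_\nu=x_\nu$ for all
$\nu$. Then
\[
[f_\nu,x_\nu]=j(g)_{(j\circ u)(\nu)}\bigl((j\circ y)_\nu\bigr).
\]
Hence $s=\langle[f_\nu,x_\nu]:\nu<\omega_1\rangle$ is definable in $M$ from $j(g)$,
$j\circ u$, $j\circ y$ and the pairing, all of which lie in $M_0$. So $s\in M_0$.
Since $\omega_1\subseteq M_0$, we conclude that
$\langle a_\nu:\nu<\omega_1\rangle=\pi(s)\in N$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
Let $e=\pi\circ j:V\to N$. By Lemma~\ref{lem:hull} and its proof, $e$ is elementary
and is a class of $V[G]$. Both $j$ and $\pi$ fix the subsets of $\omega_1$ in their
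domains. The models $N$ and $V[G]$ have the same ordinals, the same $\omega_1$ and
the same $\omega_1$-sequences of ordinals. Therefore $\Ch^N=\Ch^{V[G]}$, and $e$
maps $\Ch^V$ elementarily into this model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:viale}]
Part (1) follows from Theorem~\ref{thm:emb} and from Fact~\ref{fac:mm} applied in
$V[G]$.

In part (2), the trivial poset gives the implication from left to right. For the
converse argue in $T^*$, and let $P$ be as stated. By part (1), it is enough to
know that $P\res p$ is $\SSP$ for some $p$. This is a well-known consequence of
$\FA_{\aleph_1}(P)$ (see~\cite{FMS}), whose proof we recall. If it fails, there are
a maximal antichain $\mathcal A$, stationary sets $E_p\subseteq\omega_1$ for
$p\in\mathcal A$, and a name $\dot C$ for a club in $\omega_1^V$ such that
$p\Vdash\dot C\cap E_p=\emptyset$. Take a filter meeting $\mathcal A$ which, for
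each limit $\nu<\omega_1$, puts some ordinal above $\nu$ into $\dot C$, and either
puts $\nu$ into $\dot C$ or fixes a bound below $\nu$ for $\dot C\cap\nu$. This
filter evaluates $\dot C$ as a club disjoint from some $E_p$, which is impossible.
\end{proof}

\section{Some comments on the definition of $\MM^{+++}$}\label{sec:com}

Being a fixed point is a property of a set $S$, and it need not pass to equivalent
conditions. The phrase ``a dense set of fixed points'' can therefore be read either
as in Definition~\ref{def:spt}\ref{spt:a}, or in the weaker sense that densely many
classes contain \emph{some} fixed point. The step from $R$ to $R\wedge S$ in
Lemma~\ref{lem:rigid}, which is implicit in \cite[Lemma~5.10]{V}, uses the first
reading. The following observation shows that the distinction matters.

\begin{proposition}\label{prop:fms}
Let $\kappa$ be supercompact in $W$, with Laver function $f$. Let $V=W[g]$ be the
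standard model of $\MM^{++}$, given by the iteration which uses $f(\alpha)$ at
stage $\alpha$ whenever it names a semiproper poset. Then no presaturated tower of
$V$ satisfies the conclusion of Lemma~\ref{lem:rigid} for all $X$ and $K$.
\end{proposition}

\begin{proof}
We recall what the proof of $\MM^{++}$ in $V$ provides (\cite{FMS}; see also
\cite[Theorem~37.9]{Jech}). Given an $\SSP$ poset $Q\in V$ and a large $\theta$,
there are a name $\dot Q$ for $Q$ and an embedding $k$ of $W$ with critical point
$\kappa=\omega_2^V$ and $k(f)(\kappa)=\dot Q$. The embedding lifts generically to
$V$, with $k(g)\res\kappa=g$. In the target model, $k[H_\theta^V]$ is a hull with a
correct generic filter for $k(Q)$.

Let $E$ be the set of $\alpha<\kappa$ such that $g\res\alpha$ evaluates $f(\alpha)$
as a poset having $\emptyset$ among its elements. Then $\kappa\in k(E)$ if and only
if $\emptyset\in Q$, and $k[H_\theta^V]\cap k(\kappa)=\kappa$. Any poset has
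isomorphic copies of both kinds. So by elementarity, for each $\SSP$ poset $Q$
there are hulls $X$ with a correct generic filter for $Q$, containing any given
finite set of parameters, and with $X\cap\omega_2$ inside or outside $E$ as we
please.

If $\TT$ is a presaturated tower, one of $E$ and $\omega_2\setminus E$ is a
condition $S\in\TT$ with support $\omega_2$. Taking $Q=\TT\res S$, we find a hull
$X$ with $\TT\in X$ and $X\cap\omega_2\notin S$ which has a correct generic filter
containing $S$.
\end{proof}

This has the following consequences.
\begin{itemize}
\item The consistency proof in~\cite{V} exhibits a dense family of particular fixed
points, namely the sets $T_{\BB}$ (see \cite[Lemma~5.14]{V}). It thus verifies the
weaker reading. By Proposition~\ref{prop:fms}, the assertion of
\cite[Remark~5.30]{V} that the standard iteration forces $\MM^{+++}$ can hold only
on a reading for which \cite[Lemma~5.10]{V} fails.
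\item We have not used those consistency results, and we make no consistency claim
for Definition~\ref{def:spt}. The question of its consistency concerns the
original absoluteness proof as much as ours.
\item We do not know whether Theorem~\ref{thm:viale} holds on the weaker reading.
Given large cardinals, it would follow from the corresponding theorem for
$\MM^{++}$, which to our knowledge is open for the full model $\Ch$.
\end{itemize}

\end{document}
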